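\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bv}{\boldsymbol{v}}

\title{A short proof that rectangles have the canonical Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Geh\'er, Sagdeev, and T\'oth, Ge, Shu, and Xu proved that for every rectangle \(T\) there is a dimension in which any coloring of Euclidean space, however many colors it uses, contains a monochromatic or a rainbow congruent copy of \(T\). Their argument invokes the simplex theorem of Frankl and R\"odl and the product theorem for Ramsey sets.

We give a short proof whose only external input is one application of Ramsey's theorem. Dividing one squared side length by the other, with remainder, produces a box in which every canonical coloring contains the required rectangle. The same argument recovers Randall Shaw's extension to boxes of any dimension.
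\end{abstract}

\section{Introduction}

A finite configuration is \emph{Ramsey} if, for each \(r\), every \(r\)-coloring of a Euclidean space of large enough dimension contains a monochromatic congruent copy of it. The notion goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, who showed that it is preserved by Cartesian products. In particular, rectangles are Ramsey. Frankl and R\"odl~\cite{FR} later proved that all nondegenerate simplices are Ramsey.

The dimension in these results has to grow with \(r\). One may hope to remove this dependence by also accepting a \emph{rainbow} copy, whose points have pairwise different colors, as in the line of graph theory that began with Gallai~\cite{Gallai}. The Euclidean version was proposed by Mao, Ozeki, and Wang~\cite{MOW}. For configurations \(K_1\) and \(K_2\), the notation
\[
\E^n \overset{r}{\rightarrow} (K_1;K_2)_{\mathrm{GR}}
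\]
means that each \(r\)-coloring of \(\E^n\) has a monochromatic congruent copy of \(K_1\) or a rainbow congruent copy of \(K_2\). A configuration \(K\) has the \emph{canonical Ramsey property} if, with \(K_1=K_2=K\), a single \(n\) works for all \(r\).

Cheng and Xu~\cite{CX} established this property for squares. Geh\'er, Sagdeev, and T\'oth~\cite{GST} did so for hypercubes, and hence for \(a\times b\) rectangles with \(a^2/b^2\) rational, leaving the irrational case open. It was settled by Ge, Shu, and Xu~\cite{GSX}; see also~\cite{Fang}.

\begin{theorem}[Ge, Shu, and Xu~\cite{GSX}]\label{thm:main}
For every rectangle \(T\) there is an integer \(n_0=n_0(T)\) such that
\[
\E^n \overset{r}{\rightarrow} (T;T)_{\mathrm{GR}}
\]
for all \(n\ge n_0\) and all positive integers \(r\).
\end{theorem}

The proof in~\cite{GSX} constructs, for each side of \(T\), a configuration that forces a rainbow \(T\) or a monochromatic segment of that length. It then aligns the two segments through an auxiliary coloring, using the Frankl--R\"odl theorem and the product theorem. Several generalizations have followed. Randall Shaw~\cite{ShawCuboids} treated all boxes by iterating this scheme with products of tree-like simplices. After Ge, Shu, Xu, and Yu~\cite{GSXY} handled simplices, Randall Shaw~\cite{ShawProducts} also covered their products. Most recently, Sagdeev~\cite{Sagdeev} announced that every Ramsey set has the canonical Ramsey property, by an argument that uses the Hales--Jewett theorem and the classification of Ramsey sets in~\cite{OpenAI}.

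In this paper, we prove Theorem~\ref{thm:main} without any result from Euclidean Ramsey theory and without first finding monochromatic segments. A classical argument of Erd\H{o}s and Rado~\cite{ER} yields a box, with any prescribed edge lengths, in which two vertices have the same color exactly when they agree in a certain set \(S\) of coordinates. We take the sides of \(T\) to be diagonals of two orthogonal faces of this box. The copy is monochromatic if neither side uses a coordinate from \(S\), and rainbow if both do. The obstacle is that we have no control over \(S\). For instance, if all edges have length \(a\) or \(b\), then \(S\) might consist of precisely the directions of length \(a\). We overcome this by cutting \(a^2\) and \(b^2\) into pieces of the same two sizes, so that any coordinate can serve either side.

This common subdivision is the new ingredient. Sides are also realized as diagonals in~\cite{GST} and in~\cite{ShawCuboids}, where each squared side length is cut into equal parts. Combinatorial canonization was used for the maximum norm in~\cite{GST}, and Ramsey's theorem was applied to patterns of equal colors in Randall Shaw's work on regular polygons~\cite{ShawPentagon}.

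\section{The Proof}

We use the following notation.
\begin{itemize}
    \item \([n]\) is the set \(\{1,\dots,n\}\), and \(\be_1,\dots,\be_n\) is the standard basis of \(\E^n\).
    \item Given weights \(w_1,\dots,w_d\ge 0\), the \emph{weight} of a set \(I\subseteq[d]\) is \(w(I)=\sum_{i\in I}w_i\).
\end{itemize}

The only result that we quote is the finite Ramsey theorem.

\begin{theorem}[\cite{Ramsey}]\label{thm:ramsey}
For all positive integers \(k,m,c\) there is an integer \(N\) such that, whenever the \(k\)-element subsets of \([N]\) are colored with \(c\) colors, some \(m\)-element subset of \([N]\) has all its \(k\)-element subsets colored alike.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(a\ge b>0\) be the side lengths of \(T\), and write
\[
a^2=qb^2+\rho,\qquad\text{where } q\ge 1 \text{ is an integer and } 0\le\rho<b^2 .
\]
Put \(d=2(q+3)\) and split \([d]\) into \(q+3\) pairs. Define \(w_1,\dots,w_d\) by giving one index in each pair the weight \(\rho\) and the other the weight \(b^2-\rho\). Thus every pair has weight \(b^2\).

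The next lemma is a special case of the Erd\H{o}s--Rado canonical theorem~\cite{ER}; see also~\cite{Rado}. We include the standard argument for completeness.

\begin{lemma}\label{lem:canonical}
There is an integer \(N=N(d)\) with the following property. For every coloring \(\tau\) of \([N]^d\), with any number of colors, there are pairwise disjoint two-element sets \(X_1,\dots,X_d\subseteq[N]\) and a set \(S\subseteq[d]\) such that, for all \(x,y\in X_1\times\dots\times X_d\),
\[
\tau(x)=\tau(y)\quad\Longleftrightarrow\quad x_i=y_i\ \text{ for all } i\in S.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Given a \(2d\)-element set \(F\subseteq[N]\), identify it with \([2d]\) in increasing order. The relation \(\tau(x)=\tau(y)\) on \(F^d\) then becomes an equivalence relation on \([2d]^d\), which we call the \emph{pattern} of \(F\). The number of possible patterns depends only on \(d\). By Theorem~\ref{thm:ramsey}, for a suitable \(N=N(d)\) there is a \(4d\)-element set whose \(2d\)-element subsets all have the same pattern. Rename its elements \(1,\dots,4d\) in increasing order, and put
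\[
X_i=\{3i-2,\,3i-1\},\qquad Y=\prod_{i=1}^d\{3i-2,\,3i-1,\,3i\}.
\]

For \(x,y\in Y\), whether \(\tau(x)=\tau(y)\) depends only on the signs (\(+\), \(-\) or \(0\)) of \(x_1-y_1,\dots,x_d-y_d\). Indeed, complete the entries of \(x\) and \(y\) to a \(2d\)-element set using elements of \(\{3d+1,\dots,4d\}\); the signs determine the position of every entry in this set. In particular, for each \(i\), changing just the \(i\)-th entry within \(Y\) either always changes the color or never does. Let \(S\) be the set of those \(i\) for which it always does.

Now let \(x,y\in X_1\times\dots\times X_d\). If they agree on \(S\), then changing the other entries one at a time shows that \(\tau(x)=\tau(y)\). Conversely, suppose that \(\tau(x)=\tau(y)\) and \(x_i\ne y_i\), say \(x_i<y_i\). Obtain \(y'\) from \(y\) by raising its \(i\)-th entry to \(3i\). Since \((x,y')\) has the same signs as \((x,y)\), we get \(\tau(y')=\tau(x)=\tau(y)\). Hence \(i\notin S\).
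\end{proof}

Set \(n_0=N(d)\), which depends only on \(T\). Let \(n\ge n_0\) and let \(\chi\) be any coloring of \(\E^n\). Apply Lemma~\ref{lem:canonical} to
\[
\tau(x)=\chi\Bigl(\sum_{i=1}^d\sqrt{w_i/2}\;\be_{x_i}\Bigr),\qquad x\in[n_0]^d,
\]
and write \(X_i=\{s_i,t_i\}\). The vectors \(\bv_i=\sqrt{w_i/2}\,(\be_{t_i}-\be_{s_i})\) are pairwise orthogonal and satisfy \(\|\bv_i\|^2=w_i\). (Some of them vanish if \(\rho=0\), which does no harm.) For \(I\subseteq[d]\), let
\[
\bp_I=\sum_{i=1}^d\sqrt{w_i/2}\;\be_{s_i}+\sum_{i\in I}\bv_i .
\]
Then \(\chi(\bp_I)=\tau(x)\), where \(x_i=t_i\) for \(i\in I\) and \(x_i=s_i\) otherwise. Therefore
\begin{equation}\label{eq:trace}
\chi(\bp_I)=\chi(\bp_J)\quad\Longleftrightarrow\quad I\cap S=J\cap S .
\end{equation}
By orthogonality, whenever \(A,B\subseteq[d]\) are disjoint with \(w(A)=a^2\) and \(w(B)=b^2\), the points \(\bp_\emptyset,\bp_A,\bp_{A\cup B},\bp_B\) form a congruent copy of \(T\). We obtain such sets by taking
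\begin{itemize}
    \item for \(B\), any one pair;
    \item for \(A\), any \(q\) other pairs, together with an index of weight \(\rho\) from one further pair.
\end{itemize}
This involves \(q+2\) of the \(q+3\) pairs.

If \(S\) meets at most one pair, build \(A\) and \(B\) from \(q+2\) pairs that miss \(S\). By~\eqref{eq:trace}, the copy of \(T\) is monochromatic.

If \(S\) meets at least two pairs, take one of them as \(B\) and include another in \(A\), which is possible as \(q\ge1\). Then \(A\cap S\) and \(B\cap S\) are nonempty and disjoint, so the sets \(\emptyset\), \(A\), \(A\cup B\), \(B\) have four different intersections with \(S\). By~\eqref{eq:trace}, the copy of \(T\) is rainbow.
\end{proof}

\section{Concluding remarks}

The argument also gives Randall Shaw's theorem~\cite{ShawCuboids} that every box \(\{0,a_1\}\times\dots\times\{0,a_k\}\) has the canonical Ramsey property. Let \(b\) be its shortest side, and write \(a_j^2=q_jb^2+\rho_j\) with integers \(q_j\ge1\) and \(0\le\rho_j<b^2\). Cut the interval \([0,b^2]\) at the points \(\rho_1,\dots,\rho_k\). In place of a pair, use a \emph{group} of indices whose weights are the lengths of the pieces. Each group has weight \(b^2\) and, for every \(j\), a subset of weight \(\rho_j\). So any \(q_j\) whole groups and a part of one more form a set \(A_j\) of weight \(a_j^2\). If \(A_1,\dots,A_k\) are disjoint, the points \(\bp_I\), with \(I\) ranging over the \(2^k\) unions of these sets, form a copy of the box. Now put \(Q=\sum_j(q_j+1)\), start with \(Q+k-1\) groups, and obtain~\eqref{eq:trace} as before. If \(S\) meets fewer than \(k\) groups, build the sets \(A_j\) from \(Q\) groups that miss \(S\), and the copy is monochromatic. Otherwise, include in each \(A_j\) its own group that meets \(S\), and the copy is rainbow.

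Our proof is not meant to improve the dimension in Theorem~\ref{thm:main}. Its value of \(n_0\) depends only on \(\lfloor a^2/b^2\rfloor\), but it is a hypergraph Ramsey number and is therefore enormous. We do not know whether a single dimension suffices for all rectangles. The corresponding question for the maximum norm was raised in~\cite{GST}.

\end{document}
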